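\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\minus}{\smallsetminus}
\DeclareMathOperator{\td}{trd}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Generic entire functions, derivatives, and quasiminimality}
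\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Quasiminimality, Predimension, Generic functions, Liouville functions, Ax-Schanuel}
\subjclass[2020]{Primary: 03C65; Secondary: 32A15, 03C75}

\begin{document}

\begin{abstract}
We prove that the complex field, expanded by a generic entire function of any number of variables and by all of its partial derivatives, is quasiminimal. Here generic is meant in the sense of Baire category, and the first-order theory does not depend on the function. The functions obtained satisfy the Schanuel and existential closedness conditions of Zilber's generic function with derivations. We also show that sufficiently fast decay of the absolute values of the non-zero Taylor coefficients, almost all of which are required to be non-zero, forces quasiminimality with no arithmetic hypothesis, and that Wilkie's Liouville functions remain quasiminimal when their derivatives are added. Following Bays and Kirby, we avoid transcendence questions by working over a countable closed subfield.
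\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Expansions by entire functions}

A structure on $\C$ is \emph{quasiminimal} if each subset of $\C$ definable in it with parameters is countable or has countable complement. Zilber conjectured that the complex exponential field has this property \cite{Zil97}, and Koiran asked whether every entire function of one variable might have it too (see \cite{Kir23}). In two variables the Fatou--Bieberbach maps have long been known to give counterexamples, and Dembner \cite{Dem26} has recently found one in a single variable. It remains to decide whether such counterexamples are typical or exceptional.

For an entire function $f:\C^k\to\C$ we write
\[\C_f=\langle \C;+,\cdot,(\partial^\alpha f)_{\alpha\in\N^k}\rangle .\]
We give the space of entire functions on $\C^k$ the topology of locally uniform convergence.

\begin{question}\label{main question}
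Is $\C_f$ quasiminimal for generic $f$? Is there an entire function which, together with its derivatives, is a generic function in the sense of Zilber \cite{Zil02}?
\end{question}

The theories of \cite{Zil02} are obtained by Hrushovski's predimension method \cite{Hru93}. They rest on a Schanuel condition and an existential closedness condition, which we recall in Definition~\ref{three properties}. For one variable and no derivatives, the situation is understood. Koiran \cite{Koi05} identified the theory as the limit theory of generic polynomials. Wilkie \cite{Wil05} and Koiran \cite{Koi03} showed that it is the theory of any \emph{Liouville function}, that is, any series $\sum_{i\ge1}z^i/a_i$ where the $a_i$ are non-zero integers and, for each $l$, we have $|a_{i+1}|>|a_i|^{i^l}$ for all large $i$. The quasiminimality of these functions is noted in \cite{Kir23} and proved by Dmitrieva \cite{Dmi}. We know of no corresponding result in which derivatives are allowed, or in which the function has several variables and is not built from unary ones. We answer both parts of Question~\ref{main question} positively, for every $k$.

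\begin{theorem}\label{generic theorem}
For each $k\ge1$ there is a comeagre set of entire functions $f$ on $\C^k$ such that $\C_f$ is quasiminimal, and $f$ has the Schanuel property and is $\Gamma$-closed. All these structures $\C_f$ are elementarily equivalent.
\end{theorem}

There are also explicit examples. Fix a list $z^{\beta_0},z^{\beta_1},\ldots$ of all the monomials in $k$ variables, in order of non-decreasing degree.

\begin{theorem}\label{explicit theorem}
The structure $\C_f$ is quasiminimal in each of the following cases.
\begin{enumerate}[(i)]
\item $f=\sum_i c_iz^{\beta_i}$ is entire on $\C^k$ and, for each $l$, we have $0<|c_{i+1}|\le|c_i|^{2^{i^l}}$ for all large $i$.
\item $k=1$ and $f$ is a Liouville function.
\end{enumerate}
\end{theorem}

Condition (i) involves only the absolute values of the coefficients. For example, it holds whenever $|c_i|=2^{-2^{2^i}}$, whatever the arguments of the $c_i$ may be. It is unaffected by adding a polynomial to $f$, so the values of $f$ can satisfy arbitrary algebraic relations at finitely many points. Thus the Schanuel property can fail, and one cannot proceed by verifying the axioms of \cite{Zil02}.

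\begin{corollary}\label{sum corollary}
Every entire function on $\C^k$ is a sum $f+g$ with both $\C_f$ and $\C_g$ quasiminimal. In particular, there are two quasiminimal expansions of $\C$ by unary entire functions which have no common quasiminimal expansion.
\end{corollary}

\subsection{A criterion for quasiminimality}

Bays and Kirby \cite{BK18} removed Schanuel's conjecture from Zilber's approach to $\C_{\exp}$ by working over a countable subfield which is closed for the natural pregeometry. Over such a base, functional transcendence does the work of number theory, and the mere existence of solutions implies the existence of generic ones. The same strategy has been applied to complex powers \cite{GK24}. We adapt it to prove the following.

\begin{theorem}\label{criterion}
If an entire function $f$ on $\C^k$ has the Ax-Schanuel property and is $\Gamma$-closed, then $\C_f$ is quasiminimal.
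\end{theorem}

The hypotheses are then verified in two stages.
\begin{enumerate}[1.]
\item We show that the polynomials for which a given admissible system has no solution form a set whose codimension tends to infinity with the degree.
\item We deduce that the truncations of $f$ keep well away from this set, even if their first few coefficients are chosen as badly as possible.
\end{enumerate}
The plan of counting dimensions for polynomials and then passing to a power series by effective quantifier elimination comes from Koiran \cite{Koi05,Koi03}. The main additional ingredient is the descent through linear subspaces in Proposition~\ref{codimension}, which applies equally in several variables and with derivatives. Our methods need very rapid approximation by polynomials, and they give no information about $\C_{\exp}$.

\subsection{An overview of the paper}

Section~\ref{background} sets up the notation for jets and defines the three properties named above. In section~\ref{predimension} we construct the closed base and prove Theorem~\ref{criterion}. Section~\ref{polynomials} is stage 1 and section~\ref{transfer section} is stage 2. The remaining theorems are deduced in section~\ref{applications}.

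\section{Algebraic background}\label{background}

\subsection{Jets}

Fix $k\ge1$. We write $\|\cdot\|$ for the maximum norm. For $s\in\N$ let $m_s=\binom{k+s}{k}$ and $J_s=\C^k\times\C^{m_s}$. When $s$ is clear we write $m$ for $m_s$. For an entire function $g$ and $x\in\C^k$ put
\[j_sg(x)=\big(x,(\partial^\alpha g(x))_{|\alpha|\le s}\big)\in J_s ,\]
and let $\Gamma_s(g)$ be the set of all these points. We apply $j_sg$ to tuples of points coordinatewise. An element $v=(v_1,\ldots,v_n)$ of $J_s^n$ has \emph{base points} $x_1,\ldots,x_n\in\C^k$, and $J_s^{(n)}$ is the open set on which they are distinct. For $I\subseteq\{1,\ldots,n\}$, the projection to the factors indexed by $I$ is denoted by $\pi_I$.

\begin{defn}
An irreducible locally closed subvariety $V$ of $J_s^{(n)}$ is \emph{free} if none of $x_1,\ldots,x_n$ is constant on $V$, and \emph{rotund} if $\dim\pi_I(V)\ge m|I|$ for all $I$. It is \emph{admissible} if it is free, rotund and of dimension $mn$.
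\end{defn}

A non-empty Zariski-open subset of an admissible variety is admissible.

\begin{defn}\label{three properties}
Let $f$ be entire on $\C^k$. In each clause, $s\ge0$ and $n\ge1$ are arbitrary.
\begin{enumerate}
\item $f$ is \emph{$\Gamma$-closed} if every admissible $V\subseteq J_s^{(n)}$ meets $\Gamma_s(f)^n$.
\item $f$ has the \emph{Schanuel property} if $\td(v/\Q)\ge mn$ for all $v\in\Gamma_s(f)^n\cap J_s^{(n)}$.
\item $f$ has the \emph{Ax-Schanuel property} if, whenever $\gamma$ is a holomorphic map from a disc to $\Gamma_s(f)^n\cap J_s^{(n)}$ along which no base point is constant, the Zariski closure of the image of $\gamma$ has dimension greater than $mn$.
\end{enumerate}
\end{defn}

\subsection{Interpolation}

A finite-dimensional space $\cP$ spanned by monomials is \emph{$(h,s)$-interpolating} if the derivatives of order at most $s$ of its elements can be prescribed arbitrarily at any $h$ distinct non-zero points of $\C^k$.

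The space of polynomials of degree at most $N$ is $(h,s)$-interpolating when $N\ge h(s+1)$, and here the point $0$ need not be excluded. To see this, take a linear form $\lambda$ separating the points $x_i$, and multiply $\prod_{i'\ne i}(\lambda-\lambda(x_{i'}))^{s+1}$ by polynomials of degree at most $s$. For $k=1$ it follows that the span of $z^\nu,\ldots,z^{\nu+N}$ is also $(h,s)$-interpolating, for any $\nu$.

\subsection{Effective quantifier elimination}

We use the following form of \cite[Theorem~14.16]{BPR}.

\begin{fact}\label{QE}
For each $\omega$ there is a constant $C$ with the following property. Consider a prenex formula in the language of ordered rings, with at most $\omega$ blocks of quantifiers and at most $\nu$ variables in all, involving at most $d$ integer polynomials of degree at most $d$ and bit-size at most $\tau$, where $d\ge2$. Over $\R$ it is equivalent to a quantifier-free formula whose polynomials have degree at most $d^{C\nu^{\omega+1}}$ and integer coefficients of bit-size at most $\tau d^{C\nu^{\omega+1}}$.
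\end{fact}

\section{Predimension and quasiminimality}\label{predimension}

Throughout this section $f$ is $\Gamma$-closed and has the Ax-Schanuel property. For a finite set $X\subseteq\C^k$, with some enumeration, we abbreviate $j_sf(X)$ to $j_sX$.

\subsection{Closed subfields}

\begin{defn}
A countable algebraically closed subfield $K$ of $\C$ is \emph{closed} if $\partial^\alpha f(K^k)\subseteq K$ for all $\alpha$, and
\[\td(j_sX/K)\ge m_s|X|+1\]
for all $s$ and all non-empty finite $X\subseteq\C^k\minus K^k$.
\end{defn}

\begin{lemma}\label{closed exist}
Every countable subset of $\C$ is contained in a closed subfield.
\end{lemma}
\begin{proof}
An analytic subset of $\C^{kn}$ has only countably many irreducible components. So by taking the union of a chain we find a countable algebraically closed $K$, containing the given set, with the following property. If $V\subseteq J_s^n$ is Zariski-closed and defined over $K$, and a coordinate function is constant on an irreducible analytic component of $V\cap\Gamma_s(f)^n$, then its value is in $K$. Taking $V$ to be given by $x_1=c$ shows that $\partial^\alpha f(K^k)\subseteq K$.

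Let $X$ consist of $n\ge1$ points outside $K^k$. Let $V$ be the locus of $j_sX$ over $K$, and $Z$ a component of $V\cap\Gamma_s(f)^n$ through $j_sX$. No base point is constant on $Z$, and no two are identically equal. So $Z$ has a smooth point in $J_s^{(n)}$, and a tangent vector there on which each $dx_i$ is non-zero. Applying the Ax-Schanuel property to a small disc in $Z$ tangent to this vector gives $\dim V>mn$.
\end{proof}

\subsection{Strong sets}

Fix a closed subfield $K$. From now on $X$ and $Y$ denote finite subsets of $\C^k\minus K^k$. We write $K\gen X$ for the field generated over $K$ by all the $j_sX$, and put
\[\delta_s(X)=\td(j_sX/K)-m_s|X| .\]
These integers are non-negative and non-increasing in $s$, so they have an eventual value $\delta(X)$. We say that $s$ is \emph{large for $X$} if $\delta_s(X)=\delta(X)$. Equivalently, the derivatives of order greater than $s$ at the points of $X$ are algebraically independent over $K(j_sX)$. Such an $s$ is also large for each subset of $X$.

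\begin{defn}
$X$ is \emph{strong} if $\delta(Y)\ge\delta(X)$ for all $Y\supseteq X$. For enumerated strong sets $X$ and $X'$ we write $X\equiv X'$ if $j_sX$ and $j_sX'$ have the same locus over $K$ for all $s$.
\end{defn}

The empty set is strong. If $X$ is strong and $Y\supseteq X$ with $\delta(Y)=\delta(X)$, then $Y$ is strong. To check $X\equiv X'$ it suffices to consider one $s$ which is large for both sets. If $X\equiv X'$ then $\delta(X)=\delta(X')$, and there is an induced isomorphism $\sigma:K\gen X\to K\gen{X'}$ over $K$.

\begin{lemma}\label{algebraic point}
Suppose $X$ is strong and $y\notin X\cup K^k$ is algebraic over $K\gen X$. Then the values $\partial^\alpha f(y)$ are algebraically independent over $K\gen X$, and $\delta(X\cup\{y\})=\delta(X)$.
\end{lemma}
\begin{proof}
For all large $s$ the point $y$ is algebraic over $K(j_sX)$, so $\td(j_sy/K(j_sX))\le m_s$. Equality holds because $X$ is strong.
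\end{proof}

The next proposition is the analogue of \cite[section~11]{BK18}, where generic $\Gamma$-closedness is shown to imply its strong form. Since there is no group here, the fibre dimension theorem suffices in place of the weak Zilber-Pink theorem.

\begin{prop}\label{forth}
Suppose $X\equiv X'$, and $Y\supseteq X$ with $\delta(Y)=\delta(X)$. Then there is $Y'\supseteq X'$ with $Y\equiv Y'$, extending the correspondence between $X$ and $X'$.
\end{prop}
\begin{proof}
We use induction on $n=|Y\minus X|$, the case $n=0$ being trivial. Extend $\sigma$ to a field automorphism of $\C$, and choose $s$ large for $Y$.

Suppose first that some $y\in Y\minus X$ is algebraic over $K(j_sX)$. Then Lemma~\ref{algebraic point} applies both to $y$ over $X$ and to $\sigma(y)$ over $X'$. So $X\cup\{y\}\equiv X'\cup\{\sigma(y)\}$, and we conclude by induction.

Otherwise, let $V$ be the locus of $j_s(Y\minus X)$ over $K(j_sX)^\alg$. It has dimension $mn$, and no base point is constant on it. Since $X$ is strong, for $I\subseteq Y\minus X$ we have
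\[\dim\pi_I(V)=m|I|+\delta_s(X\cup I)-\delta_s(X)\ge m|I| .\]

Let $W$ be the locus of $j_sY$ over $K$. Let $W^\circ$ be the set of $w\in W$ which have distinct base points and are such that, for each $I\subseteq Y\minus X$, the fibre of $\pi_I|_W$ through $w$ has dimension $\dim W-\dim\pi_I(W)$ at $w$. By semicontinuity of fibre dimension, $W^\circ$ is open in $W$. It is defined over $K$ and contains $j_sY$. So
\[V^\circ=\{v\in V\mid (j_sX,v)\in W^\circ\}\]
is admissible, and hence so is $\sigma(V^\circ)$. By $\Gamma$-closedness there is a tuple $Y'$ of distinct points of $\C^k$, extending $X'$, with $j_sY'\in W^\circ$.

We claim that $Y'$ has no point in $K^k$. Let $I'=Y'\cap K^k$, let $I\subseteq Y\minus X$ be the corresponding set, and suppose these are non-empty. Then $j_sI'$ is a tuple from $K$, so the locus of $j_sY'$ over $K$ lies in a fibre of $\pi_I|_W$. Since $K$ is closed, $\dim\pi_I(W)\ge m|I|+1$. Hence
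\[\td(j_s(Y'\minus I')/K)\le\dim W-m|I|-1=m|Y'\minus I'|+\delta(Y)-1 .\]
So $\delta(Y'\minus I')<\delta(Y)=\delta(X')$, although $X'$ is strong and contained in $Y'\minus I'$. This proves the claim.

Now
\[\delta(X')\le\delta(Y')\le\delta_s(Y')\le\dim W-m|Y|=\delta(Y)=\delta(X') .\]
So $Y'$ is strong, $s$ is large for $Y'$, and $j_sY'$ is generic in $W$ over $K$. Thus $Y\equiv Y'$.
\end{proof}

\subsection{The generic type}

For $b\in\C\minus K$ write $\hat b=(b,0,\ldots,0)\in\C^k$. We say $b$ is \emph{generic over} a strong set $X$ if $\delta(Y)>\delta(X)$ for all $Y\supseteq X\cup\{\hat b\}$. We always have $\delta(X\cup\{\hat b\})\le\delta(X)+1$. So if $b$ is generic over $X$ then equality holds, $X\cup\{\hat b\}$ is strong, and $b$ and the values $\partial^\alpha f(\hat b)$ are algebraically independent over $K\gen X$. In particular, if $X\equiv X'$ and $b$, $b'$ are generic over $X$, $X'$ respectively, then $X\cup\{\hat b\}\equiv X'\cup\{\hat b'\}$.

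\begin{lemma}\label{generics exist}
If $X$ is strong and $K_1\supseteq K\gen X$ is closed, then each $b\in\C\minus K_1$ is generic over $X$.
\end{lemma}
\begin{proof}
Let $Y\supseteq X\cup\{\hat b\}$, and put $Y_0=Y\cap K_1^k$ and $Y_1=Y\minus Y_0$. Then $X\subseteq Y_0$, the set $Y_1$ is non-empty, and $j_sY_0$ is a tuple from $K_1$. So for all $s$,
\[\delta_s(Y)\ge\delta_s(Y_0)+\td(j_sY_1/K_1)-m_s|Y_1|\ge\delta(X)+1 . \qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{criterion}]
Given a definable set, choose a closed $K$ containing its parameters. Consider the maps $\sigma:K\gen X\to K\gen{X'}$ with $X\equiv X'$. If $x$ and $\partial^\alpha f(x)$ are both in $K\gen X$ then $x\in X\cup K^k$ by Lemma~\ref{algebraic point}, and likewise for $X'$. So these maps are partial isomorphisms of $\C_f$, when each function is replaced by its graph.

They form a back-and-forth system. Indeed, let $b\in\C\minus K$. If $b$ is not generic over $X$, then Proposition~\ref{forth} extends $\sigma$ to a map defined at $b$. If it is generic, we send it to any element generic over $X'$, and such elements exist by Lemmas~\ref{closed exist} and~\ref{generics exist}. The other direction is symmetric.

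Every element of $\C\minus K$ is generic over $\emptyset$, so any two of them have the same type over $K$. Thus the given set, or its complement, is contained in $K$.
\end{proof}

When the Schanuel property holds, the base is not needed.

\begin{prop}\label{elementary equivalence}
Suppose $f$ and $g$ are $\Gamma$-closed entire functions on $\C^k$ with the Schanuel and Ax-Schanuel properties. Then $\C_f$ and $\C_g$ are elementarily equivalent.
\end{prop}
\begin{proof}
Replace $K$ by $\Q^\alg$, allow $X$ and $Y$ to be arbitrary finite subsets of $\C^k$, and allow $b$ to be any complex number. The Schanuel property gives $\delta_s\ge0$, so $\delta$ is defined and $\emptyset$ is strong. Define $X\equiv X'$ as before, but computing jets with $f$ for $X$ and with $g$ for $X'$. Lemma~\ref{algebraic point} now holds for all $y\notin X$, and the proof of Lemma~\ref{generics exist} is unchanged. The only use of the closedness of $K$ in Proposition~\ref{forth} was the claim that $Y'$ avoids $K^k$, which is no longer required. So we obtain a back-and-forth system between $\C_f$ and $\C_g$.
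\end{proof}

\section{Solvability for polynomials}\label{polynomials}

In this section we fix $s$, a polynomial $P_0$, and a finite-dimensional space $\cP$ spanned by monomials. The letter $\Lambda$ denotes a non-empty affine subspace of $P_0+\cP$, of codimension at most $e$. For $v\in J_s^n$ we put
\[\Lambda_v=\{P\in\Lambda\mid v\in\Gamma_s(P)^n\}.\]

\begin{lemma}\label{interpolation}
Suppose $\cP$ is $(h(e+1),s)$-interpolating and $\Lambda$ is defined over a countable algebraically closed field $F\subseteq\C$. If $v\in J_s^{(h)}$ has no base point in $F^k$, then $\Lambda_v$ is non-empty and has codimension $mh$ in $\Lambda$.
\end{lemma}
\begin{proof}
If not, some non-trivial linear combination $\phi$ of the functionals $P\mapsto\partial^\alpha P(x_i)$, with $|\alpha|\le s$, vanishes on the direction space of $\Lambda$. Take $e+1$ conjugates over $F$ of the tuple consisting of the $x_i$ and the coefficients of $\phi$, algebraically independent from each other over $F$. As no $x_i$ is in $F^k$, the resulting $h(e+1)$ points are distinct and non-zero. So the $e+1$ conjugates of $\phi$ are linearly independent on $\cP$. They all vanish on the direction space of $\Lambda$, which has codimension at most $e$. This is a contradiction.
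\end{proof}

\begin{lemma}\label{dominance}
Let $V\subseteq J_s^{(n)}$ be admissible, and suppose $\cP$ is $(2n(e+1),s)$-interpolating. Then $V$ meets $\Gamma_s(P)^n$ for all $P$ in a dense open subset of $\Lambda$.
\end{lemma}
\begin{proof}
Let $V$ and $\Lambda$ be defined over a countable algebraically closed $F$. Choose $v$ generic in $V$ over $F$. Since $V$ is free, Lemma~\ref{interpolation} applies to $v$. Choose $P$ generic in $\Lambda_v$ over $F(v)$. Then $\td(v,P/F)=\dim\Lambda$. It suffices to show that $u=\td(v/F(P))$ is zero, for then $P$ is generic in $\Lambda$.

Let $v'$ be a conjugate of $v$ over $F(P)^\alg$, independent from $v$ over that field. Then $\td(v,v',P/F)=\dim\Lambda+u$. Let $I$ be the set of $i$ such that $x_i$ is algebraic over $F(P)$. For $i\in I$ the point $v_i=j_sP(x_i)$ is also algebraic over $F(P)$, so $v_i'=v_i$. For $i\notin I$ the point $x_i'$ is not algebraic over $F(P,v)$. So $v$ and $v'$ together have exactly $h=2n-|I|$ base points, none of them in $F^k$. Lemma~\ref{interpolation} gives
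\[\td(P/F(v,v'))\le\dim\Lambda-mh .\]
On the other hand, $v'$ is generic in $V$ over $F$, so by rotundity
\[\td(v,v'/F)\le mn+\big(mn-\dim\pi_I(V)\big)\le mh .\]
Adding the two inequalities gives $u=0$.
\end{proof}

We need much more than this, since both the parameters of $V$ and the first coefficients of $P$ will be outside our control. The idea is that an exceptional set of small codimension would contain a whole affine subspace of bounded codimension, to which Lemma~\ref{dominance} would apply.

\begin{prop}\label{codimension}
Let $V\subseteq J_s^{(n)}$ be admissible, let $q=mn$, and let $c\in\N$. If $\cP$ is $(2n(e+cq+1),s)$-interpolating, then the constructible set
\[B=\{P\in\Lambda\mid V\cap\Gamma_s(P)^n=\emptyset\}\]
is empty or has codimension greater than $c$ in $\Lambda$.
\end{prop}
\begin{proof}
We use induction on $c$, for all $e$ and $\Lambda$ simultaneously. The case $c=0$ is Lemma~\ref{dominance}. Suppose $c\ge1$ and that $B$ is non-empty with $\dim B\ge\dim\Lambda-c$.

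By Lemma~\ref{interpolation} there is a dense open $V_1\subseteq V$ on which $\Lambda_v$ is non-empty of codimension $q$. Let $\bar\Lambda$ be the projective closure of $\Lambda$. Then $v\mapsto\bar\Lambda_v$ is a morphism $\psi$ from $V_1$ to the Grassmannian of codimension $q$ linear subspaces of $\bar\Lambda$. Let $T$ be the closure of $\psi(V_1)$, and $T'$ the closure of $T\minus\psi(V_1)$. Since $T$ is irreducible of dimension at most $q$, and $\psi(V_1)$ contains a dense open subset of it, we have $\dim T'\le q-1$.

The union of the subspaces belonging to $T$ is closed in $\bar\Lambda$, because $T$ is projective. It is dense by Lemma~\ref{dominance} applied to $V_1$. So it is all of $\bar\Lambda$. A point of $B$ lies on no $\Lambda_v$, so it lies on a member of $T'$. Hence the set
\[\{(P,L)\in B\times T'\mid P\in L\}\]
has dimension at least $\dim B$. So there is $L\in T'$ such that $B\cap L$ is non-empty and
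\[\dim(B\cap L)\ge\dim B-(q-1)\ge(\dim\Lambda-q)-(c-1).\]
Now $\Lambda'=L\cap\Lambda$ is a non-empty affine subspace of codimension $q$ in $\Lambda$, and $B\cap\Lambda'$ has codimension at most $c-1$ in it. This contradicts the inductive hypothesis for $\Lambda'$, with $e+q$ and $c-1$ in place of $e$ and $c$.
\end{proof}

The last lemma of this section lets us work only with non-degenerate solutions. If $\Phi$ is a $kn$-tuple of polynomials on $J_s^n$, the chain rule gives a polynomial $\Delta_\Phi$ on $J_{s+1}^n$ such that, for each entire $g$, the Jacobian determinant of $x\mapsto\Phi(j_sg(x))$ is $\Delta_\Phi(j_{s+1}g(x))$.

\begin{lemma}\label{regular}
Let $V\subseteq J_s^{(n)}$ be admissible. There are a $kn$-tuple $\Phi$ and a further polynomial $G$ on $J_s^n$ such that
\[V^+=\{v\in J_{s+1}^n\mid\Phi(v)=0,\ G(v)\Delta_\Phi(v)\ne0\}\]
is admissible and projects into $V$.
\end{lemma}
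\begin{proof}
Since $V$ has codimension $kn$, after shrinking it we may assume that it is given by $\Phi=0$ and $G\ne0$, with $d\Phi$ of rank $kn$ along $V$. The preimage of $V$ in $J_{s+1}^n$ is the product of $V$ with an affine space, and is admissible. So we need only show that $\Delta_\Phi$ does not vanish identically on it.

Let $\cP$ be the space of polynomials of degree at most $N$, with $N$ large. By interpolation, $(x,P)\mapsto j_sP(x)$ is a submersion wherever the $x_i$ are distinct. So the preimage $\Sigma$ of $V$ is a manifold, and $(x,P)\mapsto\Phi(j_sP(x))$ is a submersion along it. The projection of $\Sigma$ to $\cP$ contains an open set by Lemma~\ref{dominance}, so by Sard's theorem the projection is a submersion at some point. At that point the image of the derivative of $\Phi(j_sP(x))$ in $P$ is contained in the image of its derivative in $x$. Hence the latter is invertible.
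\end{proof}

\section{From polynomials to entire functions}\label{transfer section}

\subsection{Steep functions}

For $f=\sum c_iz^{\beta_i}$ we write $f_i$ for the sum of the terms with index at most $i$.

\begin{defn}\label{steep defn}
An entire function $f$ is \emph{steep} if for each $l\ge2$ there is $r\ge l$ such that, putting $D=2^{r^l}$, for all $i$ with $r\le i\le r^l$ we have $0<|c_i|<2^{-D}$ and
\[|f(z)-f_i(z)|<|c_i|^D\quad\text{whenever }\|z\|\le|c_i|^{-D}.\]
\end{defn}

By Cauchy's estimate on the unit polydisc, this implies $|c_{i+1}|<|c_i|^D$ for the same $i$.

\begin{lemma}\label{steep examples}
The steep functions form a dense $G_\delta$ set, which contains the functions of Theorem~\ref{explicit theorem}(i).
\end{lemma}
\begin{proof}
For fixed $l$ and $r$ the condition is open. Given $l$ and a polynomial, take $r\ge l$ greater than the indices of its monomials. The condition can then be met by adding arbitrarily small non-zero terms with indices $r,\ldots,r^l$, chosen in that order. This proves the first statement.

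Now let $f$ be as in Theorem~\ref{explicit theorem}(i), and fix $l$. Take $r$ so large that $|c_{r-1}|<\frac12$, that $(r-1)^{l+1}\ge r^l$, and that the hypothesis with exponent $l+1$ holds for all $i\ge r-1$. Then $0<|c_i|<2^{-D}$ for $i\ge r$. For $j>i\ge r$ we have
\[|c_j|\le|c_i|^{2^{(j-1)^{l+1}}}\le|c_i|^{D^{j-1}}\le|c_i|^{2Dj}.\]
As $z^{\beta_j}$ has degree at most $j$, on the polydisc $\|z\|\le|c_i|^{-D}$ we get $|f-f_i|\le\sum_{j>i}|c_i|^{Dj}<|c_i|^D$.
\end{proof}

\subsection{A transfer principle}

For positive integers $H$ and $E$, call a tuple $(t_0,\ldots,t_h)$ of positive reals \emph{$(H,E)$-descending} if $t_0\le2^{-H}$ and $t_{j+1}\le t_j^E$ for all $j<h$. Order the monomials in $w_0,\ldots,w_h$ by comparing the exponents of $w_h$, then those of $w_{h-1}$, and so on.

\begin{lemma}\label{dominant term}
Let $Q$ be a non-zero complex polynomial of degree less than $E$, with least term $\lambda w^\mu$. Suppose the absolute values of its coefficients have sum less than $2^H|\lambda|$. If $(|w_0|,\ldots,|w_h|)$ is $(H,E)$-descending, then $|Q(w)-\lambda w^\mu|<|\lambda w^\mu|$.
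\end{lemma}
\begin{proof}
Put $t_j=|w_j|$. Let $w^{\mu'}$ be another monomial of $Q$, and $j$ the last index at which $\mu'$ and $\mu$ differ. Then $t^{\mu'-\mu}\le t_0$ if $j=0$, and otherwise $t^{\mu'-\mu}\le t_jt_{j-1}^{-(E-1)}\le t_{j-1}\le t_0$. Now sum over the monomials.
\end{proof}

We consider formulas $\theta(g,\eps)$ in the language of ordered rings, with complex variables represented by their real and imaginary parts, and with a symbol $g$ for a function. This symbol may occur only in subformulas $v=j_sg(x)$, where $v$ and $x$ are tuples of variables.

\begin{defn}
A \emph{test} is a sequence $(\theta_r)_{r\in\N}$ of such formulas, with $s$ fixed, for which there is an integer $C\ge1$ satisfying the following.
\begin{enumerate}[T1.]
\item $\theta_r$ has a prenex form with at most $C$ blocks of quantifiers, in which the numbers of variables and of atomic formulas, and the degrees and bit-sizes of the polynomials, are at most $(r+2)^C$.
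\item If $\cP$ is $(C(r+1),s)$-interpolating and $P_0$ is a polynomial, there is a constructible $B\subseteq P_0+\cP$, empty or of codimension greater than $r$, with the following property. For each compact $\cK\subseteq(P_0+\cP)\minus B$ and all sufficiently small $\eps>0$, the formula $\theta_r(P,\eps)$ holds for all $P\in\cK$.
\end{enumerate}
\end{defn}

\begin{prop}\label{transfer}
Suppose $f$ is steep or is a Liouville function, and $(\theta_r)$ is a test. Then there are arbitrarily small $\eps>0$ for which there exist $r$ and a polynomial $P$ such that $\theta_r(P,\eps)$ holds and
\[\|j_sf(x)-j_sP(x)\|\le\eps\quad\text{whenever }\|x\|\le2/\eps .\]
\end{prop}
\begin{proof}
By Cauchy's estimates, the displayed inequality follows for small $\eps$ from
\begin{equation}\label{tail}
|f(z)-P(z)|\le\eps^2\quad\text{whenever }\|z\|\le3/\eps .
\end{equation}

Let $r$, $\cP$ and $P_0$ be as in T2, where $\dim\cP>r$ and $P_0$ has rational coefficients. Use the coefficients of the monomials of $\cP$ as coordinates on $P_0+\cP$. Call the first $r$ of them \emph{low}, and denote the others by $w_0,\ldots,w_h$. Let $\theta^*(t_0,\ldots,t_h,\eps)$ say that $\theta_r(P,\eps)$ holds for every $P$ in the compact set
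\[\cK_t=\{P\in P_0+\cP\mid\text{the low coordinates have modulus}\le r\text{, and }|w_j|=t_j\text{ for all }j\}.\]
This is a formula in the language of ordered rings. Take a quantifier-free equivalent from Fact~\ref{QE}. Choose $H$ and $E$ such that each polynomial in it has degree less than $E$, and coefficients whose absolute values sum to less than $2^H$.

We claim that $\theta^*$ holds at every $(H,E)$-descending tuple. By Lemma~\ref{dominant term} each of these polynomials has constant sign on such tuples, so it suffices to find one at which $\theta^*$ holds. We have $\dim B<h+1$, so some non-zero polynomial $Q(w_0,\ldots,w_h)$ vanishes on $B$. Take $H'\ge H$ and $E'\ge E$ large enough for Lemma~\ref{dominant term} to apply to $Q$, and let $t$ be $(H',E')$-descending. Then $Q$ has no zero on $\cK_t$, so $\cK_t$ is disjoint from $B$. By T2, $\theta^*(t,\eps)$ holds for all sufficiently small $\eps$. This proves the claim.

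\medskip
Suppose $f$ is steep. For $r\ge2$, take $P_0=0$ and let $\cP$ be the space of polynomials of degree at most $N=C(r+1)(s+1)$. It is spanned by $z^{\beta_0},\ldots,z^{\beta_R}$ for some $R$ with $r\le R\le r^{O(1)}$, where the implied constants depend only on the test. By T1, the formula $\theta^*$ has boundedly many blocks of quantifiers, and all its other measures of size are $r^{O(1)}$. So we can take $H,E\le2^{r^{O(1)}}$.

Choose $l$ large, and $r$ as in Definition~\ref{steep defn}. Then $R\le r^l$ and $D\ge\max(H,3E)$, and also $|c_i|\le r$ for all $i$. Put $P=f_R$ and $\eps=|c_R|^E$. The tuple $(|c_r|,\ldots,|c_R|,\eps)$ is $(H,E)$-descending, so $\theta_r(P,\eps)$ holds. We have $|f-P|<\eps^3$ for $\|z\|\le\eps^{-3}$, which gives (\ref{tail}), and $\eps$ tends to $0$ as $l$ increases.

\medskip
Suppose $f=\sum z^i/a_i$ is a Liouville function. Take $r=0$ and $N=C(s+1)$. For large $\nu$, let $P_0=f_{\nu-1}$ and let $\cP$ be the span of $z^\nu,\ldots,z^{\nu+N}$. The denominators of $P_0$ have product at most $|a_{\nu-1}|^\nu$ in absolute value. So $\theta^*$ has boundedly many variables and polynomials, with degrees $O(\nu)$ and bit-sizes $O(\nu\log|a_{\nu-1}|)$. Hence we can take $E\le\nu^{O(1)}$ and $H\le\nu^{O(1)}\log|a_{\nu-1}|$.

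Put $P=f_{\nu+N}$ and $\eps=|a_{\nu+N}|^{-E}$. For large $\nu$, the growth condition on the $a_i$ shows that $(|a_\nu|^{-1},\ldots,|a_{\nu+N}|^{-1},\eps)$ is $(H,E)$-descending, so $\theta_0(P,\eps)$ holds. It also shows that $|a_j|\ge|a_{\nu+N}|^{3jE}=\eps^{-3j}$ for all $j>\nu+N$. So for $|z|\le3/\eps$ we have $|f-P|\le\sum_{j>\nu+N}(3\eps^2)^j\le\eps^2$, which is (\ref{tail}).
\end{proof}

\subsection{Verification of the hypotheses}

Irreducibility and dimension are definable in algebraic families. We will also use the following observation. If $a$ lies in a constructible set $A^*\subseteq\C^p$ defined over $\Q$, then $a$ lies in a compact semialgebraic set $A\subseteq A^*$ defined over $\Q$. Indeed, $a$ is in a subset of $A^*$ of the form $\{Q_1=\cdots=Q_h=0,\ Q\ne0\}$, and we can add the conditions $|Q|\ge1/\rho$ and $\|\cdot\|\le\rho$ for a large integer $\rho$.

\begin{prop}\label{closedness}
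Steep functions and Liouville functions are $\Gamma$-closed.
\end{prop}
\begin{proof}
By Lemma~\ref{regular}, after increasing $s$ by one, it suffices to consider an admissible variety
\[V_a=\{v\in J_s^n\mid\Phi_a(v)=0,\ G_a(v)\Delta_{\Phi_a}(v)\ne0\},\]
where $a\in\C^p$ is the tuple of coefficients of the defining polynomials. Let $A^*$ be the set of $a'\in\C^p$ for which $V_{a'}$ is an admissible subvariety of $J_s^{(n)}$, and choose a compact $A\ni a$ as above.

Let $\theta(g,\eps)$ say that for each $a'\in A$ there is a closed Euclidean ball $U\subseteq\C^{kn}$, with radius in $(0,1]$ and centre of norm at most $1/\eps$, such that:
\begin{enumerate}[(a)]
\item $\Phi_{a'}(j_sg(x))=0$ for some $x\in U$;
\item if $v$ has base points $x\in U$ and $\|v-j_sg(x)\|\le\eps$, then $G_{a'}(v)\Delta_{\Phi_{a'}}(v)\ne0$, and if moreover $x\in\partial U$ then $\Phi_{a'}(v)\ne0$.
\end{enumerate}
We check that the constant sequence $\theta_r=\theta$ is a test. T1 is clear. For T2, let $B$ be the set of $P\in P_0+\cP$ such that $V_{a'}\cap\Gamma_s(P)^n=\emptyset$ for some $a'\in A^*$. If $C$ is large, Proposition~\ref{codimension} applies with $e=0$ and $c=r+p$ to each $a'$. So $B$ is empty or has codimension greater than $r$.

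If $a'\in A$ and $P\notin B$, there is $x$ with $j_sP(x)\in V_{a'}$. It is a non-degenerate zero of $\Phi_{a'}\circ j_sP$, so (a) and (b) hold for a small ball around $x$ and all small $\eps$. By continuity and the implicit function theorem they continue to hold, with the same ball and a uniform bound on $\eps$, for all pairs near $(a',P)$. Now T2 follows from the compactness of $A\times\cK$.

Take $P$ and $\eps\le1$ from Proposition~\ref{transfer}, and let $U$ be the ball given by $\theta(P,\eps)$ for the parameter $a$. For $\tau\in[0,1]$ put $g_\tau=P+\tau(f-P)$. By (b), none of the holomorphic maps $\Phi_a\circ j_sg_\tau$ vanishes on $\partial U$. So by Rouch\'e's theorem in several variables they all have the same number of zeros in $U$, counted with multiplicity. This number is positive by (a). A zero $x$ of $\Phi_a\circ j_sf$ in $U$ satisfies $j_sf(x)\in V_a$, by (b) again.
\end{proof}

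\begin{prop}\label{Ax-Schanuel}
Steep functions and Liouville functions have the Ax-Schanuel property.
\end{prop}
\begin{proof}
Suppose $\gamma$ is a counterexample. The Zariski closure of its image is an irreducible variety $V_a$ of dimension at most $mn$, defined by equations whose coefficients form a tuple $a\in\C^p$. Let $u$ be a coordinate of $x_1$ which is not constant along $\gamma$. Each slice of $V_a$ on which $u$ is constant has dimension less than $mn$. Let $A^*$ be the set of $a'$ for which $V_{a'}$ has this last property, and choose a compact $A\ni a$ as above.

Away from a discrete set, $u$ is a local parameter for $\gamma$, and each $x_i$ and each $dx_i/du$ is non-zero. So there are $u_0\in\Q(\sqrt{-1})$ and a rational $\eta\in(0,1)$ such that, for $u,u'$ within $\eta$ of $u_0$ and $i\ne i'$, we have
\[\eta\le\|x_i(u)\|\le\eta^{-1},\quad\|x_i(u)-x_{i'}(u')\|\ge\eta,\quad\|x_i(u)-x_i(u')\|\ge\eta|u-u'| .\]
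Given $r$, put $M=r+p+1$ and $u_b=u_0+\eta b/M$ for $b=1,\ldots,M$. By a \emph{configuration} we mean a parameter $a'\in A^*$ together with points $v^1,\ldots,v^M\in V_{a'}$, such that $u(v^b)=u_b$ and the $nM$ base points are distinct and non-zero. The configurations form a constructible set of dimension at most $p+M(mn-1)$.

Let $\theta_r(g,\eps)$ say that there is no configuration satisfying all of the following:
\begin{enumerate}[(a)]
\item $a'\in A$;
\item the base points have norms in $[\eta,\eta^{-1}]$ and mutual distances at least $\eta^2/M$;
\item $\|v^b-j_sg(x^b)\|\le\eps$ for all $b$, where $x^b$ is the tuple of base points of $v^b$.
\end{enumerate}
This sequence satisfies T1. For T2, let $B$ be the set of $P\in P_0+\cP$ for which some configuration has $v^b=j_sP(x^b)$ for all $b$. If $C$ is large then $\cP$ is $(nM,s)$-interpolating, so each configuration imposes $mnM$ independent conditions on $P$. Thus $B$ is empty or has codimension at least $M-p=r+1$. If $\theta_r(P,\eps)$ failed for arbitrarily small $\eps$ with $P$ in a compact set $\cK$, then a convergent subsequence would give a point of $\cK\cap B$. So T2 holds.

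Take $r$, $P$ and $\eps\le\eta$ from Proposition~\ref{transfer}. The parameter $a$ and the points $v^b=\gamma(u_b)$ form a configuration satisfying (a)--(c) for $g=P$. This contradicts $\theta_r(P,\eps)$.
\end{proof}

\section{Proofs of the main theorems}\label{applications}

\begin{proof}[Proof of Theorem~\ref{explicit theorem}]
The functions in (i) are steep by Lemma~\ref{steep examples}. So in both cases Propositions~\ref{closedness} and~\ref{Ax-Schanuel} give the hypotheses of Theorem~\ref{criterion}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{generic theorem}]
We first show that the Schanuel property holds on a comeagre set. Let $V\subseteq J_s^{(n)}$ be a locally closed subvariety over $\Q^\alg$ of dimension less than $mn$. There are countably many such $V$, and each is a countable union of compact sets $\cK$. The set of $f$ for which $\Gamma_s(f)^n$ meets $\cK$ is closed, so it suffices to show that it has empty interior.

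Given $f$, let $\cP$ be the space of polynomials of degree at most $n(s+1)$. The map $(x,P)\mapsto j_s(f+P)(x)$ is a submersion where the $x_i$ are distinct. So the preimage of $V$ is a locally analytic set of dimension at most $\dim\cP+\dim V-mn<\dim\cP$. Its projection to $\cP$ has measure zero, so there are arbitrarily small $P$ for which $\Gamma_s(f+P)^n$ misses $V$.

Hence, by Lemma~\ref{steep examples}, the steep functions with the Schanuel property form a comeagre set. They are $\Gamma$-closed and have the Ax-Schanuel property by Propositions~\ref{closedness} and~\ref{Ax-Schanuel}. The result now follows from Theorem~\ref{criterion} and Proposition~\ref{elementary equivalence}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{sum corollary}]
Let $\mathcal G$ be the comeagre set of Theorem~\ref{generic theorem}. For any entire $F$ the set $F-\mathcal G$ is also comeagre, so it meets $\mathcal G$. For the second statement, take $F$ to be the unary function of \cite[Theorem~1.2]{Dem26}, for which $\langle\C;+,\cdot,F\rangle$ is not quasiminimal.
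\end{proof}

\begin{remark}
Steepness bounds the coefficients from below as well as from above, and this is what rules out identities such as $f(z)=f(-z)$. We have not been able to decide whether, in one variable, an upper bound alone is enough. That is, is $\C_f$ quasiminimal for every unary entire function $f$ of sufficiently slow growth?
\end{remark}

\end{document}
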